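\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\mathbb R}
\newcommand{\So}{{\mathbb S^1}}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\Tm}{T_{\max}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title[Keller-Segel meets L\'evy on $\So$]{Keller-Segel meets L\'evy on $\So$.\\ The exact threshold between smoothness and blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Keller-Segel system on $\So$, parabolic-elliptic or doubly parabolic, with cell diffusion given by the generator of an arbitrary L\'evy process. We prove that all smooth nonnegative data give global smooth solutions if and only if the process has paths of unbounded variation. No symmetry, density or scaling of the L\'evy measure is assumed. When the variation is bounded, blowup occurs at every mass. In particular, the doubly parabolic system with critical diffusion $(-\Delta)^{1/2}$ has no blowup for large data, which answers a question of Burczak and Granero-Belinch\'on. In that case we also bound the density uniformly in time.
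\end{abstract}

\maketitle

\section{Introduction}

Let a cell density $u\ge0$ and a signal $v$ on $\So=\er/2\pi\mathbb Z$ evolve according to
\begin{equation}\label{ks}
\begin{aligned}
\pat u&=-\LL u-\chi\,\pax(u\,\pax v),\\
\tau\pat v&=\pax^2v-\lambda v+u-m,
\end{aligned}
\qquad\text{in }(0,T)\times\So.
\end{equation}
Here $\chi>0$ and $\tau,\lambda\ge0$. The mass $M=\int_\So u$ is conserved, $m=M/2\pi$, and $v$ has zero mean. The diffusion is a general L\'evy operator
\begin{equation}\label{levy}
\LL f(x)=-af''(x)+df'(x)+\int_{\er\setminus\{0\}}\big(f(x)-f(x+z)+z\mathbf 1_{|z|\le1}f'(x)\big)\,\nu(dz),
\end{equation}
where $a\ge0$, $d\in\er$, and $\nu$ is a nonnegative measure with $\int\min(1,z^2)\,\nu(dz)<\infty$. The half-laplacian $\Lambda=(-\Delta)^{1/2}$ corresponds to $a=d=0$ and $\nu=dz/(\pi z^2)$.

Burczak \& Granero-Belinch\'on \cite{BG} proved global regularity for $\LL=\Lambda$ and $\tau=\lambda=0$. They asked where the threshold lies in a finer scale of dissipations, and whether regularity persists in the doubly parabolic case $\tau>0$. We answer both questions. For every $\tau\ge0$ the threshold is the condition
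\begin{equation}\label{uv}
a>0\qquad\text{or}\qquad\int_{|z|\le1}|z|\,\nu(dz)=\infty.
\end{equation}
It holds exactly when the L\'evy process generated by $-\LL$ has paths of unbounded variation, see \cite[Section 21]{Sato}.

\subsection{Outline of the paper}
The theorems are stated in Section \ref{sec:main} and compared with earlier work in Section \ref{sec:mot}. Section \ref{sec:pre} contains the local theory and the estimates of the signal. Sections \ref{sec:p1}--\ref{sec:p3} contain the proofs of the three theorems. Section \ref{sec:conc} discusses the real line, a limitation of the uniform bound, and open questions.

\section{Main results}\label{sec:main}

We call initial data \emph{admissible} if $0\le u_0\in C^\infty(\So)$ and, when $\tau>0$, $v_0\in C^\infty(\So)$ has zero mean. When $\tau=0$, conditions on $v_0$ are void. The \emph{parameters} of the problem are $\chi,\tau,\lambda$ and $\LL$.

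\begin{theo}[Regularity for unbounded variation]\label{th1}
Assume \eqref{uv}. For all admissible data, \eqref{ks} has a unique solution $u,v\in C^\infty([0,\infty)\times\So)$.
\end{theo}

The condition cannot be weakened, even for small masses.

\begin{theo}[Blowup for bounded variation]\label{th2}
Assume that \eqref{uv} fails. For all $M,V>0$ there is $R>0$ with the following property. If the data are admissible, $|v_0|_{C^2}\le V$, and $u_0$ has mass $M$ and is supported in an arc of length $R/2$, then $|u(t)|_\infty$ becomes unbounded in finite time.
\end{theo}

When the small jumps dominate a monotone density, the solution is also bounded for all times.

\begin{theo}[Uniform bound]\label{th3}
Let $a=0$ and $\nu(dz)\ge q(z)\,dz$ on $(0,1)$, where $q\ge0$ is nonincreasing and $\int_0^1zq(z)\,dz=\infty$. Then for all admissible data
\[
\sup_{t\ge0}|u(t)|_\infty\le C,
\]
where $C$ depends only on the parameters, $q$, $M$, $|u_0|_\infty$ and $|v_0|_{C^2}$. If $\tau=0$, global existence and this bound hold also for smooth $u_0$ of arbitrary sign.
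\end{theo}

Theorem \ref{th3} covers $\Lambda^\alpha$ for $1\le\alpha<2$, as well as the logarithmically supercritical kernel $q(z)=z^{-2}/\ln(2/z)$. The solutions of \cite[Theorem 1]{BG}, which start from arbitrary $L^2$ data, are smooth for $t>0$. Hence they are bounded on $[1,\infty)\times\So$, whatever their mass. Some hypothesis beyond \eqref{uv} is needed in Theorem \ref{th3}, see Section \ref{ssec:ex}.

\section{Motivation}\label{sec:mot}

\subsection{Results on the parabolic-elliptic system}
For $\LL=\Lambda^\alpha$ on the line, Escudero \cite{Esc} obtained regularity when $\alpha>1$. Bournaveas \& Calvez \cite{BC} obtained blowup when $\alpha<1$ and conjectured it for $\alpha=1$ and large mass. The paper \cite{BG} disproved this on $\So$. There, a primitive of $u$ solves a modified critical Burgers equation, which is treated by the moduli of continuity of Kiselev, Nazarov \& Shterenberg \cite{KNS} and Kiselev, Nazarov \& Volberg \cite{KNV}. For large mass, the resulting bound on $u$ grows doubly exponentially in time.

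\subsection{Results on the Burgers equation with general dissipation}
The closest precedent for \eqref{uv} is due to Dabkowski, Kiselev, Silvestre \& Vicol \cite{DKSV}. They consider symmetric kernels $\nu=\mathsf m(|z|)\,dz/|z|$, where $\mathsf m$ is smooth, $r\mathsf m(r)$ is bounded near $0$, and $r^\alpha\mathsf m(r)$ is nonincreasing for some $\alpha>0$. They prove that the Burgers equation is globally regular if $\int_0^1\mathsf m=\infty$. They prove blowup if $\int_0^1\mathsf m<\infty$ and $r|\mathsf m'|\le C\mathsf m$. As noted in \cite{BG}, such results transfer to \eqref{ks} with $\tau=\lambda=0$. In Theorems \ref{th1} and \ref{th2}, $\nu$ may instead be one-sided, atomic or lacunary, and the semigroup $e^{-t\LL}$ need not be smoothing at all.

\subsection{Results on the doubly parabolic system}
The case $\LL=-\pax^2$ is classical, see Osaki \& Yagi \cite{OY}. For $\LL=\Lambda^\alpha$, Burczak \& Granero-Belinch\'on \cite{BG2} proved global regularity for $\alpha>1$. For $\alpha=1$ they needed data that are small in a Wiener-type norm. The recent global results of de Andrade \& Planas \cite{AP} concern small data, $\alpha>1$ and higher dimensions. We know of no earlier large-data regularity theorem for $\tau>0$ and $\LL=\Lambda$, and of no blowup theorem for $\tau>0$ and $\LL=\Lambda^\alpha$, $\alpha<1$. For nonlinear local diffusion in one dimension, a similar picture is known: see Cie\'slak \& Lauren\c cot \cite{CL} for blowup, and Bieganowski, Cie\'slak, Fujie \& Senba \cite{BCFS} and Cao \& Fuest \cite{CF} for the absence of a critical mass.

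\subsection{Sources of the method}
Proposition \ref{prop} is a modulus of continuity argument for a primitive of $u$, in the tradition of \cite{BG,KNS,KNV}. The idea of taking the slope of the modulus proportional to the jump intensity comes from \cite{DKSV}. Adding $|\pax v|^2/2$ to an unknown in order to cancel cross-diffusion, as in Lemma \ref{lem:h}, is a known device, compare Winkler \cite{Win}. The corrector in Section \ref{ssec:bar} is inspired by hypocoercivity \cite{Vil} and by Alinhac's ghost weight \cite{Ali}. The blowup proof is a moment argument, as are those in \cite{BK,BC}.

\section{Preliminaries}\label{sec:pre}

We write $|\cdot|_k$ for the $H^k$ norm and $|\cdot|_\infty$ for the supremum norm. Functions on $\So$ are identified with periodic functions on $\er$. Replacing $(u,v)$ by $(\chi u,\chi v)$, we assume $\chi=1$. Put
\[
b=\pax v,\qquad s=-\pax^2v,\qquad h=u-s=\tau\pat v+\lambda v+m,\qquad \DD=\pat+b\,\pax+\LL.
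\]
The first equation in \eqref{ks} then reads $\DD u=su$. If $f$ has a global maximum at $x$, then for every Borel set $\mathcal B$
\begin{equation}\label{max}
\LL f(x)\ge\int_{\mathcal B}\big(f(x)-f(x+z)\big)\,\nu(dz)\ge0.
\end{equation}

\subsection{Local solutions}

\begin{lem}\label{lem:loc}
Smooth data give a unique maximal smooth solution on $[0,\Tm)$, and $u\ge0$ if $u_0\ge0$. If $\Tm<\infty$, then $|u|_\infty+|s|_\infty$ is unbounded on $[0,\Tm)$.
\end{lem}

\begin{proof}
This is the standard energy method, compare \cite{BG2}. Since $\int f\LL f\ge0$, the Leibniz rule and the Gagliardo-Nirenberg inequalities give
\[
\tfrac{d}{dt}|u|_k^2\le C_k\big(|s|_\infty|u|_k^2+|u|_\infty|s|_k|u|_k\big),\qquad \tau\tfrac d{dt}|b|_k^2+|s|_k^2\le|u|_k^2.
\]
Hence, with $C_k$ independent of $\LL$,
\begin{equation}\label{energy}
\tfrac d{dt}\big(|u|_k^2+\tau|b|_k^2\big)\le C_k\big(1+|s|_\infty+|u|_\infty^2\big)|u|_k^2.
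\end{equation}
For $k=2$ this closes by Sobolev embedding and gives local existence by Galerkin approximation. For larger $k$ it gives smoothness and the continuation criterion. Uniqueness follows from the $L^2$ estimate for a difference of solutions, and nonnegativity from \eqref{max}.
\end{proof}

For $\tau>0$ let $\PP=\tau\pat-\pax^2+\lambda$ and $E_t=\exp(t(\pax^2-\lambda)/\tau)$. For $1\le p\le p'\le\infty$ we have the usual bounds
\begin{equation}\label{heat}
|\pax^jE_tf|_{L^{p'}}\le Ct^{-\frac12(j+\frac1p-\frac1{p'})}e^{-t/2\tau}|f|_{L^p}\qquad(j\ge1,\ \text{or }j=0\text{ and }t\le1).
\end{equation}
By Duhamel's formula and conservation of mass,
\begin{equation}\label{basic}
|b|_{L^4}+|v|_\infty\le C,
\end{equation}
where $C$ depends only on the parameters, $M$ and $|v_0|_{C^2}$. For $\tau=0$, \eqref{basic} follows directly from the elliptic equation.

\subsection{Estimates of the signal}
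In this subsection $a=0$, the data are admissible, and all constants are independent of $t<\Tm$. The first lemma says that, for a one-sided bound, the parabolic signal is as good as the elliptic one.

\begin{lem}\label{lem:h}
Let $h^*(t)=\max_xh_+(t,x)$. Then $h^*(t)\le C(1+t^{-1/2})$, with $C$ depending only on the parameters, $M$ and $|v_0|_{C^2}$. Moreover $h^*(t)\le C_0$, with $C_0$ depending also on $|u_0|_\infty$.
\end{lem}

\begin{proof}
For $\tau=0$ this follows from \eqref{basic}, so let $\tau>0$. Fix $\rho\in(0,1]$ such that $\kappa:=\tau\int_{|z|\le\rho}z^2\,\nu(dz)\le\frac12$. Let $\Theta_z(y)=|y+z|$ for $y$ between $-z$ and $0$, and $\Theta_z(y)=0$ otherwise. By Taylor's formula, $v(x)-v(x+z)+zb(x)=(\Theta_z*s)(x)$. Put
\[
K=\tau\int_{|z|\le\rho}\Theta_z\,\nu(dz)\ge0,\qquad |K|_{L^1(\er)}=\kappa/2,\qquad g=\pat v+\LL v.
\]
By \eqref{basic}, $\tau\LL v=K*s+d'b+O(1)$ for a constant $d'$. Therefore
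\begin{equation}\label{hg}
h=\tau g-K*s-d'b+O(1).
\end{equation}
Let $G=g+b^2/2$. Since $s=u-h\ge-h^*$ and $-d'b\le\tau b^2/2+C$, we obtain
\begin{equation}\label{hG}
h^*\le2\tau\max_xG_++C.
\end{equation}

Apply $\pat+\LL$ to the equation $\PP v=u-m$. This gives
\begin{equation}\label{Pg}
\PP g=-\pax(ub).
\end{equation}
Also $\PP b=\pax u$, so $\PP(b^2/2)=b\,\pax u-s^2-\lambda b^2/2$. Adding the two identities,
\[
\PP G=s(u-s)-\lambda b^2/2\le(u-h)h\le h^*u.
\]
By \eqref{heat} and \eqref{hG}, for $0\le t'<t\le t'+1$,
\[
h^*(t)\le C+C\max_x\big(E_{t-t'}G(t')\big)_++C\int_{t'}^t(t-r)^{-1/2}h^*(r)\,dr.
\]

First take $t'=0$. Since $G(0)\le u_0/\tau+C$, the second term is at most $Ct^{-1/2}$, and also at most $C(1+|u_0|_\infty)$. Take the supremum of $t^{1/2}h^*(t)$, respectively of $h^*(t)$, over a short interval $(0,t_0]$. The integral can be absorbed, which proves both bounds for $t\le t_0$.

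For $t>t_0$ take $t'=t-t_0/2$. The function $G(t')$ is the sum of $\tau^{-1}\pax^2v+\LL v$ and a function bounded in $L^1$. By \eqref{heat} and \eqref{basic}, the second term is bounded by a constant depending on $t_0$. The last term is at most $Ct_0^{1/2}\sup_{[t_0/2,t]}h^*$ and is absorbed again.
\end{proof}

From now on constants may depend on $|u_0|_\infty$, except in Section \ref{sec:p2}. By Lemma \ref{lem:h},
\begin{equation}\label{n}
n:=s+C_0\ge u\ge0,\qquad |b|_\infty\le|s|_{L^1}\le4\pi C_0.
\end{equation}
Define
\[
B(t)=\max_{t'\le t}|u(t')|_\infty,\qquad Q(t,\xi)=\max_x\int_x^{x+\xi}u(t,y)\,dy.
\]
For a scale $\delta\in(0,1]$ and a kernel $k$ on $\er$, write
\[
\av k(t,x)=\int_\er k(y)\,u(t,x+\delta y)\,dy,\qquad w(y)=(1+|y|)^{-2},\qquad W=\av w.
\]
We will use the elementary bounds
\begin{equation}\label{W}
W(t,x+\delta y)\le(1+|y|)^2W(t,x),\qquad W\le4Q(t,\delta)/\delta.
\end{equation}

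\begin{lem}\label{lem:s}
There are constants $C,C_1$ and a function $\vartheta(\delta)\to0$ as $\delta\to0$ such that, for $\xi,\delta\in(0,1]$,
\begin{align}
\int_x^{x+\xi}s(t,y)\,dy&\le2Q(t,\xi)+C\xi^{1/2},\label{s1}\\
|s(t)|_\infty&\le C(1+B(t)),\label{s2}\\
\osc_{[x-\delta,x+\delta]}h(t,\cdot)&\le C_1\big(W(t,x)+1+\delta B(t)\big)+\vartheta(\delta)\max_{|y|\le4}u(t,x+\delta y).\label{s3}
\end{align}
\end{lem}

\begin{proof}
For $\tau=0$ the function $h$ is bounded and the claims are immediate. Let $\tau>0$ and $J=K+K*K+\cdots$, so that $J\ge0$ and $|J|_{L^1}\le1$. Since $b$ is bounded, \eqref{hg} says that $s-K*s=u-\tau g+O(1)$. Hence
\begin{equation}\label{hJ}
h=u-s=-J*u+\tau(g+J*g)+O(1).
\end{equation}
By \eqref{Pg},
\[
g(t)=E_tg(0)-\tau^{-1}\int_0^t\pax E_r(ub)(t-r)\,dr.
\]
Here $g(0)$ is bounded, $|ub|_{L^1}\le C$ and $|ub|_\infty\le CB$. So \eqref{heat} gives $|g|_{L^2}\le C$ and $|g|_\infty\le C(1+B)$, which prove \eqref{s1} and \eqref{s2}. On any interval of length $2\delta$, it also gives
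\[
\osc g\le C+CB\int_0^{\delta^2}r^{-1/2}\,dr+C\delta\int_{\delta^2}^\infty r^{-3/2}\,dr\le C(1+\delta B).
\]

It remains to treat $J*u$. We claim that $|J'(y)|\le Cy^{-2}$. The kernel $K$ is monotone on each half-line, and $|yK|\le\kappa$, $y^2|K'|\le\kappa$. Consequently $|(y^2K)'|_\infty\le3\kappa$ and $|(yK)'|_{L^1}\le\kappa$. Using
\[
yK^{*i}=i\,(yK)*K^{*(i-1)},\qquad y^2K^{*i}=i\,(y^2K)*K^{*(i-1)}+i(i-1)\,(yK)*(yK)*K^{*(i-2)},
\]
we find $y^2|(K^{*i})'|\le(i^2+4i)\kappa^i$. Summation proves the claim.

Now let $x',x''\in[x-\delta,x+\delta]$ and split $\int|J(x'-y)-J(x''-y)|\,u(y)\,dy$ at $|y-x|=4\delta$. The outer part is at most $C\delta\int(\delta+|x-y|)^{-2}u(y)\,dy=CW(t,x)$. The inner part is at most the last term of \eqref{s3}, with $\vartheta(\delta)=2\int_{-5\delta}^{5\delta}J$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec:p1}

If $a>0$, the problem is subcritical. The semigroup $e^{-t\LL}$ is $e^{at\pax^2}$ composed with convolution by a probability measure. By Duhamel's formula and \eqref{basic}, on any bounded time interval
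\[
|u(t)|_\infty\le|u_0|_\infty+C\int_0^t(t-r)^{-5/8}|u(r)|_\infty\,dr,
\]
so $u$ is bounded there. The Duhamel formulas then bound successively $|b|_\infty$, $|u|_{C^{1/2}}$ and $|s|_\infty$, and Lemma \ref{lem:loc} applies.

We therefore assume $a=0$. After a reflection if necessary, $\int_0^1z\,\nu(dz)=\infty$. The proof has three steps.
\begin{enumerate}
\item We find a length $\delta$ such that the rate of jumps of size about $\delta$ is much larger than the averages of $u$ over arcs of length $\delta$.
\item We show that these jumps make $u$ almost $\delta$-periodic in a weak sense.
\item We bound $u$ pointwise by its averages at scale $\delta$.
\end{enumerate}

\subsection{A scale at which the jumps dominate}

\begin{prop}\label{prop}
Let $\nu_0\le\nu$ be a measure on $(0,1)$ with $\int z\,\nu_0(dz)=\infty$. For every integer $\ell\ge2$ there is $\delta\in(0,1/\ell)$ such that $c:=\nu_0([\delta,(1+1/\ell)\delta])$ satisfies
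\begin{equation}\label{scale}
1+|u_0|_\infty+\sup_{t<\Tm}\frac{Q(t,\delta)}\delta\le\frac c\ell.
\end{equation}
The number $\delta$ depends only on $\ell$, $\nu_0$, $M$, $|u_0|_\infty$ and the constant in \eqref{s1}.
\end{prop}

\begin{proof}
\emph{The modulus.} Put $\eps=1/(100\ell^2)$, $r_j=2^{-j}$ and $c_j=\nu_0([2r_j,4r_j))$, so that $\sum_{j\ge0} c_jr_j=\infty$. For a large $j_0$ define
\[
\omega_j=M+1\quad(j\le j_0),\qquad\omega_j=\omega_{j-1}-\eps c_jr_j\quad(j>j_0).
\]
This sequence tends to $-\infty$. Hence there is a first index $j_1>j_0$ with $\omega_{j_1}<\frac23\omega_{j_1-3}$. Let $\omega$ be the piecewise linear function on $[r_{j_1-1},r_{j_0}]$ with $\omega(r_j)=\omega_j$. Its slope on $(r_j,2r_j)$ is $\eps c_j$.

For $j<j_1$ we have $\omega_j\ge\frac23\omega_{j-3}$. Since $(2/3)^{1/3}>2^{-1/5}$, this implies
\begin{equation}\label{omlow}
\omega(\xi)\ge\tfrac12(\xi/r_{j_0})^{1/5}.
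\end{equation}
For large $j_0$ it follows that $\omega(\xi)>C\xi^{1/2}+|u_0|_\infty\xi$, with $C$ from \eqref{s1}.

\emph{The modulus is preserved.} The function $P(t,x,\xi)=\int_x^{x+\xi}u$ satisfies
\begin{equation}\label{P}
\pat P+b(x)\,\pax P+\LL P=\partial_\xi P\int_x^{x+\xi}s,
\end{equation}
where $\LL$ acts in $x$. Fix $\gamma>0$. Suppose that $P$ reaches $\omega(\xi)+\gamma t$ for the first time at $(t,x,\xi)$, and call the common value $p$. Then $t>0$ and $p=Q(t,\xi)$. Also $\xi<r_{j_0}$, because $\omega(r_{j_0})>M$. So $\xi\in[r_j,2r_j)$ for some $j_0<j<j_1$. At this point
\[
\pat P\ge\gamma,\qquad\pax P=0,\qquad0\le\partial_\xi P\le\eps c_j,
\]
where the last inequality comes from the right derivative in $\xi$.

Let $z\in[2r_j,4r_j)$. The intervals $[x,x+\xi]$ and $[x+z,x+z+\xi]$ are disjoint and lie in one interval of length $r_{j-3}$. Its mass is at most $\omega_{j-3}+\gamma t$. Since $u\ge0$,
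\[
P(t,x+z,\xi)\le\omega_{j-3}-\omega(\xi)\le\tfrac32\omega_j-\omega(\xi)\le p/2.
\]
Thus $\LL P\ge c_jp/2$ by \eqref{max}, while $\int_x^{x+\xi}s\le3p$ by \eqref{s1}. Now \eqref{P} gives $\gamma\le(3\eps-\frac12)c_jp\le0$, a contradiction. Letting $\gamma\to0$, we obtain $Q(t,r_{j_1-1})\le\omega_{j_1-1}$ for all $t<\Tm$.

\emph{Choice of $\delta$.} By the definition of $j_1$, there is $i\in\{j_1-2,j_1-1,j_1\}$ with $i>j_0$ such that
\[
\omega_{j_1-1}\le\omega_{j_1-3}<3(\omega_{j_1-3}-\omega_{j_1})\le9\eps c_ir_i.
\]
Since $4r_i\le8r_{j_1-1}$, we get $Q(t,4r_i)\le72\eps c_ir_i$. By \eqref{omlow} we also get $\eps c_i\ge1/(36r_{j_0})$, which exceeds $1+|u_0|_\infty$ for large $j_0$.

Split $[2r_i,4r_i)$ into $\ell$ equal intervals, and let $\delta$ be the left end of one with the largest $\nu_0$-measure. Then $c\ge c_i/\ell$, and $\delta<2r_{j_0}<1/\ell$ for large $j_0$. The left side of \eqref{scale} is at most $37\eps c_i\le c/\ell$.
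\end{proof}

\subsection{Approximate periodicity}
Take $\nu_0=\nu|_{(0,1)}$, and let $\delta,c$ correspond to $\ell$. Let $Z\in[1,1+1/\ell]$ be a random variable such that $\delta Z$ has law $c^{-1}\nu|_{[\delta,(1+1/\ell)\delta]}$.

For the kernels used below, the equation for $u$ and an integration by parts give
\begin{equation}\label{Dk}
\DD\av k(t,x)=-\int_\er S(y)\,u(t,x+\delta y)\,dk(y),\qquad S(y)=\int_0^ys(t,x+\delta y')\,dy'.
\end{equation}
Here $dk$ is the distributional derivative of $k$, and we used $b(x+\delta y)-b(x)=-\delta S(y)$.

\begin{lem}\label{lem:per}
Let $\varphi$ be Lipschitz with compact support, and let $\theta>0$. There is $\eps>0$, depending only on $\varphi$ and $\theta$, such that
\[
\big|\av{\varphi(\cdot-1)-\varphi}(t,x)\big|\le\theta W(t,x)\quad\text{for all }x,\qquad\text{whenever}\quad\frac1\ell+\frac1{ct}+\frac1c\max_{t'\le t}|s(t')|_\infty\le\eps.
\]
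\end{lem}

\begin{proof}
Let $\Pi$ be a Poisson variable with mean $\sigma$ and put $P_\sigma k(y)=\EE\,k(y-\Pi)$. Then $\partial_\sigma P_\sigma k=P_\sigma k(\cdot-1)-P_\sigma k$. By Jensen's inequality, $P_\sigma w\ge(1+\sigma)^{-2}w$. For $\psi=\pm(\varphi(\cdot-1)-\varphi)$, the form of the Poisson weights gives
\[
P_\sigma\psi(y)=\pm\EE\big[\varphi(y-\Pi)(\Pi/\sigma-1)\big].
\]
Put $X=|\Pi/\sigma-1|$. For $\eta>0$ and $\sigma\ge1$ we have
\[
|\varphi|\le Cw,\qquad X\le\eta+\eta^{-9}X^{10},\qquad w(y-\Pi)\le(1+\Pi)^2w(y),\qquad\EE\big[(1+\Pi)^2X^{10}\big]\le C\sigma^{-3}.
\]
Hence $|P_\sigma\psi|\le C(\eta+\eta^{-9}\sigma^{-1})P_\sigma w$. We may therefore fix $\sigma_0$ such that $|P_{\sigma_0}\psi|\le\frac\theta2P_{\sigma_0}w$.

For $0\le\sigma\le\sigma_0$ define
\[
k_\sigma=P_\sigma\psi-\theta\Big(1-\frac\sigma{2\sigma_0}\Big)P_\sigma w.
\]
Then $k_{\sigma_0}\le0$, $k_0=\psi-\theta w$, and $|k_\sigma'(y)|\le C(1+|y|)^{-3}$ with $C=C(\varphi,\theta)$. For small $\eps$ the interval $[t-\sigma_0/c,t]$ lies in $[0,t]$. For times $t'$ in it, set $\sigma=c(t-t')$. Let $\LL_\delta f(x)=c\,\EE[f(x)-f(x+\delta Z)]$. By \eqref{Dk},
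\begin{align*}
(\DD-\LL_\delta)\av{k_\sigma}&=-\frac{c\theta}{2\sigma_0}\av{P_\sigma w}+c\,\av{\EE k_\sigma(\cdot-Z)-k_\sigma(\cdot-1)}-\int S(y)\,u(t',x+\delta y)\,k_\sigma'(y)\,dy\\
&\le\Big(-\frac{c\theta}{2\sigma_0(1+\sigma_0)^2}+C\Big(\frac c\ell+|s|_\infty\Big)\Big)W.
\end{align*}
This is nonpositive for small $\eps$. The operator $\LL-\LL_\delta$ is again of the form \eqref{levy}, so the maximum principle applies. It gives $\av{k_0}(t,\cdot)\le0$ for both signs of $\psi$.
\end{proof}

\subsection{A barrier with a corrector}\label{ssec:bar}
If $\nu$ is atomic, jumps of size $\delta$ do not damp a row of thin spikes spaced $\delta$ apart. However, the spikes attract each other, and this destroys their spacing. The following kernel is designed to detect that effect. Its average almost vanishes on $\delta$-periodic functions, but grows rapidly when $u(x+\delta Z)$ is large. Put
\[
k(y)=\mathbb P(0\le y\le Z)-(1-|y|)_+.
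\]
It is supported in $[-1,2]$ and $|k|\le1$, so $|\av k|\le9W$.

Suppose that $T:=\Tm<\infty$. With $C_1$ from \eqref{s3}, set
\[
\beta=9(13+C_1),\qquad\Sigma=(\beta+1)(\beta+1+C_1),\qquad\Gamma=2(\beta+1+6\Sigma).
\]
Let $C_3>0$ be a constant to be chosen, and let $t_1=\max\{T/2,\,T-1/(2C_3)\}$. Define $A(t)=1$ for $t\le t_1$ and $A'=C_3A^2$ on $(t_1,T)$. Then $1\le A\le2$. We consider
\[
F=u-\beta W-\Gamma\av k-A.
\]
Below, constants $C$ are independent of $\ell$ and of $C_3$, and $o(\cdot)$ refers to $\ell\to\infty$.

\subsubsection{The first contact}
The solution is smooth on $[0,t_1]$, so $W\to2u$ and $\av k\to0$ uniformly there as $\ell\to\infty$. Hence $F<0$ on $[0,t_1]$ for large $\ell$. If $F$ stayed negative on $[0,T)$, then $u$ would be bounded by \eqref{W}. This would contradict \eqref{s2} and Lemma \ref{lem:loc}. So for every large $\ell$ there is a first time $t=t_\ell\in(t_1,T)$ and a point $x=x_\ell$ with $F(t,x)=0$.

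From now on all functions are evaluated at $(t,x)$ unless stated otherwise. Write
\[
Y=W+A\ge1,\qquad u_y=u(t,x+\delta y),\qquad\zeta=-F(t,x+\delta Z)\ge0,
\]
where $u_y$ denotes a value and not a derivative. On $[0,t]\times\So$ we have $u\le(\beta+9\Gamma)W+2$. Together with \eqref{W}, \eqref{s2}, \eqref{scale} and $Q(\cdot,\delta)\le M$, this yields
\begin{equation}\label{boot}
u_y\le C(1+|y|)^2Y,\qquad\delta B(t)\le C,\qquad\max_{t'\le t}\big(|s(t')|_\infty+|n(t')|_\infty\big)\le Cc/\ell.
\end{equation}
At the contact point $\pat F\ge0$ and $\pax F=0$. So \eqref{max} gives
\begin{equation}\label{contact}
c\,\EE\zeta\le\DD F=su-\beta\,\DD W-\Gamma\,\DD\av k-C_3A^2.
\end{equation}

\subsubsection{The limiting profile}
By \eqref{boot} we can pass to a subsequence along which $A/Y\to\alpha\in[0,1]$ and the functions $y\mapsto u_y/Y$ converge weakly-$*$ in $L^\infty_{\rm loc}(\er)$ to some $f\ge0$. We have $c\ge\ell$ and $t\ge T/2$. Hence Lemma \ref{lem:per} and \eqref{boot} show that $f$ is $1$-periodic. Let $\mu=\int_0^1f$, and define
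\[
D(y)=\Big|\int_0^yu_{y'}\,dy'\Big|,\qquad N(y)=\Big|\int_0^yn(t,x+\delta y')\,dy'\Big|.
\]
Then
\begin{equation}\label{DN}
D\le N,\qquad\sgn(y)S(y)=N(y)-C_0|y|,\qquad D(\pm1)\le4W,\qquad D(\pm1)=\mu Y+o(Y).
\end{equation}

The kernels $k$ converge in $L^1$ to $\mathbf 1_{[0,1]}-(1-|y|)_+$. The integer translates of this function sum to zero almost everywhere, so its integral against $f$ vanishes. Therefore $\av k=o(Y)$ at $x$, and also at $x+\delta z$, uniformly in $z\in[1,1+1/\ell]$. By \eqref{W}, $W(t,x+\delta Z)\ge W/9$. The definition of $F$ now gives, for large $\ell$,
\begin{equation}\label{uu}
u\le(\beta+1)Y,\qquad u_Z\ge(13+C_1)W+A-o(Y)-\zeta.
\end{equation}

\subsubsection{The terms in \eqref{contact}}
By \eqref{s3} and \eqref{boot}, the oscillation of $n-u=C_0-h$ on $[x-\delta,x+\delta]$ is at most $C_1W+o(Y)+C$. Its mean on $[x,x+\delta]$ is at most $N(1)$. Hence
\begin{equation}\label{nn}
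\max\{\,n-u,\ N(-1)-D(-1)\,\}\le N(1)+C_1W+o(Y)+C.
\end{equation}

For the source term, \eqref{uu} and \eqref{nn} give
\begin{equation}\label{t1}
su\le nu\le(\beta+1)N(1)Y+\Sigma Y^2+o(Y^2)+CY.
\end{equation}

For $W$, we use \eqref{Dk}, \eqref{DN} and $u_y=|D'(y)|$:
\begin{equation}\label{t2}
\DD W\ge I-2C_0W,\qquad I:=2\int_\er\frac{D(y)\,u_y}{(1+|y|)^3}\,dy=3\int_\er\frac{D(y)^2}{(1+|y|)^4}\,dy.
\end{equation}

For the corrector, $dk$ is a unit mass at $0$, minus the law of $Z$, plus $\sgn(y)\mathbf 1_{|y|<1}\,dy$. Since $S(0)=0$,
\[
\DD\av k=\EE[S(Z)u_Z]-\int_{-1}^1\sgn(y)S(y)u_y\,dy\ge\EE[N(Z)u_Z]-N(1)D(1)-N(-1)D(-1)-CY.
\]
As $N(1)\le N(Z)\le2|n|_\infty$, \eqref{uu} gives
\[
\EE[N(Z)u_Z]\ge N(1)\big((13+C_1)W+A-o(Y)\big)-2|n|_\infty\EE\zeta.
\]
By \eqref{DN}, $D(-1)\le N(1)+o(Y)$. With \eqref{nn} and $D(\pm1)\le4W$, this gives
\begin{align*}
N(1)D(1)+N(-1)D(-1)&\le8WN(1)+D(-1)\big((4+C_1)W+o(Y)+C\big)\\
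&\le(12+C_1)WN(1)+o(Y^2)+CY.
\end{align*}
Consequently, for large $\ell$,
\begin{equation}\label{t3}
\DD\av k\ge\tfrac12N(1)Y-2|n|_\infty\EE\zeta-o(Y^2)-CY.
\end{equation}

\subsubsection{Conclusion of the proof}
Insert \eqref{t1}, \eqref{t2} and \eqref{t3} into \eqref{contact}. By \eqref{boot}, $2\Gamma|n|_\infty\le c$ for large $\ell$, so the terms containing $\zeta$ can be dropped. Since $\Gamma/2-\beta-1=6\Sigma$ and $N(1)\ge D(1)$, we obtain
\begin{equation}\label{key}
C_3A^2+\beta I+6\Sigma D(1)Y\le\Sigma Y^2+o(Y^2)+C_2Y,
\end{equation}
where $C_2$ does not depend on $\ell$ or on $C_3$.

In particular $I/Y^2$ is bounded, and this controls the tail of $W$. Integration by parts and the Cauchy-Schwarz inequality give
\[
\int_{|y|>R}w(y)u_y\,dy\le2\int_{|y|>R}\frac{D(y)}{(1+|y|)^3}\,dy\le C(I/R)^{1/2}.
\]
Since the integer translates of $w$ sum to at most $3$, it follows that
\[
1-\alpha=\lim W/Y=\int_\er wf\le3\mu.
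\]
Divide \eqref{key} by $Y^2$, use $1/Y\le A/Y$, and let $\ell\to\infty$. We get
\[
C_3\alpha^2+2\Sigma(1-\alpha)\le\Sigma+C_2\alpha,\qquad\text{that is,}\qquad C_3\alpha^2-(2\Sigma+C_2)\alpha+\Sigma\le0.
\]
Choose $C_3=(2\Sigma+C_2)^2$. Since $\Sigma\ge1$, the quadratic has negative discriminant, which is a contradiction. Hence $\Tm=\infty$. \qed

\section{Proof of Theorem \ref{th2}}\label{sec:p2}

Now $a=0$ and $\eta(R):=\int\min(|z|,R)\,\nu(dz)\to0$ as $R\to0$. In this section $C$ depends only on the parameters, $M$ and $V$. Let $R$ be small, with $2\pi/R$ an integer. Let $\phi$ be the periodic function equal to $(1-|y|/R)_+$ on $[-\pi,\pi]$, and put
\[
e(t)=\iint_{\So\times\So}\phi(x-y)\,u(t,x)u(t,y)\,dx\,dy\le M^2.
\]
The assumption on the support gives $e(0)\ge M^2/2$. By \eqref{ks} and symmetrization,
\[
e'=\iint\Big[\phi'(x-y)\big(b(x)-b(y)\big)-\tilde\LL\phi(x-y)\Big]u(x)u(y)\,dx\,dy,
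\]
where $\tilde\LL\phi=\int(2\phi-\phi(\cdot+z)-\phi(\cdot-z))\,\nu(dz)$. We have $|\tilde\LL\phi|\le2\eta(R)/R$. For $0<x-y<R$,
\[
\phi'(x-y)\big(b(x)-b(y)\big)=\frac1R\int_y^xs\ge\frac1R\int_y^xu-h^*(t),
\]
and symmetrically for $0<y-x<R$.

Divide $\So$ into arcs of length $R$, with masses $\mu_i$. The integral of $|\int_y^xu|\,u(x)u(y)$ over pairs $(x,y)$ in the $i$-th arc equals $\mu_i^3/3$. Moreover
\[
e\le3\sum_i\mu_i^2\le3\Big(M\sum_i\mu_i^3\Big)^{1/2}.
\]
With the first bound of Lemma \ref{lem:h}, which does not involve $|u_0|_\infty$, we arrive at
\[
e'\ge\frac1R\Big(\frac{e^2}{27M}-2\eta(R)M^2\Big)-C(1+t^{-1/2})M^2.
\]

Put $t_R=500R/M$. Choose $R$ so small that $2\eta(R)\le M(\frac1{432}-\frac1{500})$ and $C(t_R+2t_R^{1/2})<\frac14$. As long as $t\le t_R$ and $e\ge M^2/4$, integration gives
\[
e(t)>M^2\Big(\frac14+\frac t{t_R}\Big).
\]
By continuity this holds for all $t\le t_R$ with $t<\Tm$. Since $e\le M^2$, we must have $\Tm\le t_R$. By Lemma \ref{lem:loc} and \eqref{s2}, $|u|_\infty$ is unbounded on $[0,\Tm)$. \qed

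\section{Proof of Theorem \ref{th3}}\label{sec:p3}

Apply Proposition \ref{prop} with $\nu_0=q(z)\,dz$. Since $q$ is nonincreasing, $c\le\delta q(\delta)$. Put $B_*=2c/\ell$, which exceeds $|u_0|_\infty$. Suppose that $u$ first reaches $B_*$ at $(t,x)$. By \eqref{max} and \eqref{scale},
\[
\LL u(t,x)\ge q(\delta)\int_0^\delta\big(B_*-u(t,x+z)\big)\,dz\ge q(\delta)\big(\delta B_*-Q(t,\delta)\big)\ge\frac{cB_*}2.
\]
By \eqref{s2}, $s\le C(1+B_*)\le3Cc/\ell$. Hence $0\le\pat u\le cB_*(3C/\ell-1/2)$ at $(t,x)$. This is impossible if we fix $\ell>6C$. So $u<B_*$ for all times.

Now let $\tau=0$ and let $u_0$ have arbitrary sign. Let $\tilde u$ solve the linear equation $\DD\tilde u=s\tilde u$ with the constant initial value $|u_0|_\infty$. Its mass is conserved, and $|u|\le\tilde u$ by the maximum principle. Therefore $v$ is bounded and $|s|\le\tilde u+C$. Thus \eqref{s1} and \eqref{s2} hold with $Q$ and $B$ computed from $\tilde u$. Proposition \ref{prop} and the preceding paragraph use only these two bounds, nonnegativity and the linear equation. So they apply to $\tilde u$ and bound $u$ and $s$. Lemma \ref{lem:loc} gives global existence. \qed

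\section{Concluding remarks}\label{sec:conc}

\subsection{The system on $\er$}
Theorems \ref{th1} and \ref{th2} hold also on $\er$. There one takes $m=0$, drops the mean condition, and assumes that $u_0\in L^1$ and that $u_0,v_0$ belong to every $H^k$. In Theorem \ref{th2}, $V$ must also bound $|v_0|_1$. If $\tau=\lambda=0$, one sets $b=-\frac12\sgn*u$, so that $b$ is bounded, $h=0$, and Lemmas \ref{lem:h} and \ref{lem:s} are trivial.

Both proofs take place on a bounded time interval, so the constants may depend on its length. Only the following points change.
\begin{itemize}
\item The bounds \eqref{heat} lose their exponential factor. Duhamel's formula still bounds $|b|_{L^2}$, $|b|_{L^4}$ and $|v|_\infty$.
\item The bound on $|b|_\infty$ in \eqref{n} follows from $|v|_\infty\le C$ and $\pax^2v\le C_0$.
\item The contact points exist because $u$ vanishes at infinity, uniformly on compact time intervals.
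\end{itemize}

\subsection{The role of the hypothesis in Theorem \ref{th3}}\label{ssec:ex}
Under \eqref{uv} alone there is no bound in terms of $M$ and $|u_0|_\infty$, even for $t\le1$. Take $\chi=1$, $\tau=\lambda=a=d=0$ and $n_i=2^{3^i}$. Let $\nu$ have atoms of mass $n_i$ at $\pm2\pi/n_i$. Then \eqref{uv} holds.

The solution with $u_0=2+\cos(n_jx)$ is $2\pi/n_j$-periodic, so only the atoms with $i>j$ act on it. In the variable $n_jx$ it solves \eqref{ks} with datum $2+\cos x$, and with an operator whose norm from $C^2$ to $C^0$ is at most $4\pi^2\sum_{i>j}n_j^2/n_i\to0$.

Suppose that these solutions were uniformly bounded on $[0,1]$ along a subsequence. By \eqref{energy}, a further subsequence would converge to a smooth even solution on $[0,1]$ with $\LL=0$. At $x=0$ it would satisfy $u'=u(u-2)$ with $u(0)=3$. This ordinary differential equation blows up at time $\frac12\ln3<1$, a contradiction.

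\subsection{Open questions}
Our treatment of $\tau>0$, and of general $\nu$, uses $u\ge0$. We do not know whether Theorem \ref{th1} holds for densities that change sign, or for the Burgers equation with an arbitrary L\'evy operator satisfying \eqref{uv}. We also do not know whether the bounded solutions of Theorem \ref{th3} converge to steady states when the mass is large.

\end{document}
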